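\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\crg}{cr}

\begin{document}

\title{The crossing constant of convex drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{convex graph} is a graph drawn with its vertices in convex position and its edges as straight-line segments. The \emph{convex crossing constant} $\gamma$ is the largest number such that convex graphs with $n$ vertices and $e$ edges have at least $(\gamma-o(1))e^3/n^2$ crossings as $e/n\to\infty$. Earlier results place $\gamma$ between $1/6$ and $1/3$.

We prove that
\[
\frac29\le\gamma\le\frac14 .
\]
We also consider convex graphs with at most $k$ crossings on each edge. For large $k$ and $n$, their maximum number of edges lies asymptotically between $\frac{2}{\sqrt3}\sqrt k\,n$ and $\frac{15}{11}\sqrt k\,n$. The previous constants were $1$ and $\sqrt2$. In particular, chains of complete graphs are not extremal for either problem.
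\end{abstract}

\section{Introduction}

This paper deals with \emph{convex graphs}: simple graphs whose vertices are the corners of a convex polygon and whose edges are sides or diagonals of it. We write $\crg(G)$ for the number of pairs of edges of a convex graph $G$ that cross. Its \emph{local crossing number} is the greatest number of edges that cross a single edge. Graphs that have a convex drawing with local crossing number at most $k$ are known as \emph{outer $k$-planar}.

The Crossing Lemma of Ajtai et al.~\cite{ACNS82} and Leighton \cite{Lei83} says that a drawing with $n$ vertices and $e\ge4n$ edges has $\Omega(e^3/n^2)$ crossings. The question of the best asymptotic constant goes back to Erd\H{o}s and Guy \cite{EG73}; see also Pach, Spencer, and T\'oth \cite{PST00}. For convex graphs this constant is
\[
\gamma=\lim_{t\to\infty}\ \inf\left\{\frac{n^2\crg(G)}{e^3}: G \text{ is convex, with $n$ vertices and $e\ge tn$ edges}\right\}.
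\]
Shahrokhi et al.~\cite{SSSV04} proved that $\gamma\ge1/27$. Aichholzer et al.~\cite{AOO22} raised this to $20/243$, and Pfister \cite{Pfi25} to $8000/87723<0.092$. A chain of large complete graphs, glued along sides, gives $\gamma\le1/3$.

Let $m_k(n)$ be the maximum number of edges of a convex graph with $n$ vertices and local crossing number at most $k$. \'Abrego et al.~\cite{ADFLS} found its exact value for $k\le4$. They noted that chains of complete graphs have about $\sqrt k\,n$ edges, and expressed doubt that this is optimal for large $k$. Recently, Pfister \cite{Pfi25} showed that
\[
m_k(n)\le\bigl(\sqrt2+o(1)\bigr)\sqrt k\,n\qquad(k\to\infty),
\]
and posed the problem of closing the gap. The two problems are linked. Repeatedly deleting an edge with the most crossings (see \cite{PT97,ADFLS}) gives, for every positive integer $K$,
\[
\crg(G)\ge Ke-\sum_{k<K}m_k(n).
\]
With Pfister's bound this yields $\gamma\ge1/6$, which is the best estimate that we can extract from the literature.

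We improve both ends of both ranges. The main theorem of the paper concerns $\gamma$.

\begin{theorem}\label{th:main}
If $G$ is a convex graph with $n$ vertices and $e\ge1$ edges, then
\[
\crg(G)\ge\left(\frac29-2\sqrt{\frac ne}\right)\frac{e^3}{n^2}.
\]
For every integer $d\ge1$ and every even $n\ge4d(d+1)$, some convex graph with $n$ vertices has $e\ge2dn$ edges and fewer than $e^3/(4n^2)$ crossings. Hence $2/9\le\gamma\le1/4$.
\end{theorem}

\begin{theorem}\label{th:local}
As $k\to\infty$, uniformly in $n$,
\[
\left(\frac{2}{\sqrt3}\sqrt k-\frac32\right)n-O(k)\le m_k(n)\le\left(\frac{15}{11}+O(k^{-1/4})\right)\sqrt k\,n .
\]
\end{theorem}

Since $2/\sqrt3>1.15$, Theorem \ref{th:local} confirms the doubt of \'Abrego et al. We fall short of determining either constant exactly. The ratio between the bounds on $\gamma$ drops from $2$ to $9/8$.

One step of our proof loosely echoes the idea with which \'Abrego and Fern\'andez-Merchant \cite{AF17} determined the rectilinear local crossing number of $K_n$. Instead of averaging over all edges, they find a path of length 2 that separates the vertex set, and count the edges forced to cross it. We use a path of length 2 at every vertex. Cut the polygon open, so that the vertices are ordered from left to right. The two outermost edges at a vertex form a path that cuts off all of its other neighbors. Counting the crossings on these paths controls the pairs of edges that leave a common vertex on the same side (Lemma \ref{lem:paths}). The pairs that leave on opposite sides need a second argument. We pass to a drawing that is optimal when each edge earns a fixed reward. There, a chord is an edge exactly when it is lightly crossed, and the count of these pairs telescopes (Lemma \ref{lem:saturated}).

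Charging to the extreme edge at each vertex is an old device in geometric graph theory; Chernega, Polyanskii, and Sadykov \cite{CPS22} use a related count for disjoint edges. The splitting of vertices of high degree in Section \ref{sec:proofs} is also standard (see \cite{PST00}).

Section \ref{sec:lower} contains the lower bound on the number of crossings, and Section \ref{sec:local} the bound on the local crossing number, both in a continuous model. The construction is given in Section \ref{sec:construction}. Section \ref{sec:proofs} derives the two theorems, and Section \ref{sec:remarks} discusses what remains open.

\section{Lower Bound}\label{sec:lower}

Fix $n>0$ and let $T=\{(x,y):0\le x\le y\le n\}$. We call the elements of $T$ \emph{chords}. Two chords $(s,t)$ and $(x,y)$ \emph{cross} if $s<x<t<y$ or $x<s<y<t$. A \emph{weighting} is a measurable function $w:T\to[0,1]$, and $e(w)=\int_Tw$. The left and right degrees of $w$ are
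\[
l(y)=\int_0^yw(s,y)\,ds,\qquad r(x)=\int_x^nw(x,t)\,dt,
\]
so that $\int_0^nl=\int_0^nr=e(w)$. For a chord $(x,y)$, put
\[
\lambda(x,y)=\int_0^xw(s,y)\,ds,\qquad\rho(x,y)=\int_y^nw(x,t)\,dt .
\]
These are the weights at $y$ and at $x$ that reach past the other end of the chord. The total weight crossing $(x,y)$ is
\begin{equation}\label{eq:F}
F(x,y)=\int_x^y\lambda(x,t)\,dt+\int_x^y\rho(s,y)\,ds .
\end{equation}
The first integral is the weight that enters the interval $(x,y)$ from the left, and the second is the weight that leaves it to the right. The function $F$ is continuous. The first integral minus the second equals $\int_x^y(l-r)$, because chords with both ends in $(x,y)$ contribute equally to $\int_x^yl$ and $\int_x^yr$. Thus
\begin{equation}\label{eq:slope}
F(x,y)=\int_x^y\bigl(l(s)-r(s)+2\rho(s,y)\bigr)\,ds .
\end{equation}
Finally, let $\crg(w)$ be the integral of $w(s,t)w(x,y)$ over all $s<x<t<y$. By Fubini's theorem,
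\begin{equation}\label{eq:cr}
\crg(w)=\frac12\int_TwF=\int_T\lambda\rho .
\end{equation}

Let $k\ge0$. We say that $w$ is \emph{$k$-plane} if $w=0$ almost everywhere on the set $\{F>k\}$. If in addition $w=1$ almost everywhere on $\{F<k\}$, then $w$ is \emph{$k$-saturated}. We begin with the lemma on separating paths.

\begin{lemma}\label{lem:paths}
If $w$ is $k$-plane, then
\[
\int_0^nl^2\le2kn\qquad\text{and}\qquad\int_0^nr^2\le2kn .
\]
\end{lemma}

\begin{proof}
For almost every $x$, we have $F(x,y)\le k$ for almost every $y$ with $w(x,y)>0$. Fix such an $x$ with $r(x)>0$, and let $q$ be the essential supremum of $\{y:w(x,y)>0\}$. The chord $(x,q)$ is the right half of the separating path at $x$. By continuity, $F(x,q)\le k$. Since $w\le1$, it follows from (\ref{eq:F}) that
\[
\int_x^nw(x,y)\lambda(x,y)\,dy\le\int_x^q\lambda(x,y)\,dy\le F(x,q)\le k .
\]
The left side is also at most $k$ when $r(x)=0$. Integrating over $x$ gives $\int_Tw\lambda\le kn$.

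For fixed $y$, the function $\lambda(\cdot,y)$ has derivative $w(\cdot,y)$ almost everywhere, and it grows from $0$ to $l(y)$. Hence
\[
\int_0^yw(x,y)\lambda(x,y)\,dx=\frac{l(y)^2}{2},
\]
and the first inequality follows. Reflecting the interval $[0,n]$ exchanges $l$ and $r$, and the two halves of each path. This gives the second inequality.
\end{proof}

The next lemma handles the pairs that leave a vertex on opposite sides.

\begin{lemma}\label{lem:saturated}
If $w$ is $k$-saturated, then
\[
\int_0^nl\,r\le kn .
\]
\end{lemma}

\begin{proof}
For almost every $y$, the two conditions defining saturation hold at $(x,y)$ for almost every $x$. Fix such a $y$, and for $0\le x\le y$ let $f(x)=F(x,y)$ and $g(x)=\min\{f(x),k\}$. By (\ref{eq:slope}), both functions are Lipschitz, and
\[
-f'(x)=l(x)-r(x)+2\rho(x,y)
\]
almost everywhere.

We claim that $g'(x)=w(x,y)f'(x)$ almost everywhere. On $\{f<k\}$ we have $g'=f'$ and $w=1$. On $\{f>k\}$ we have $g'=0$ and $w=0$. On $\{f=k\}$ both $f'$ and $g'$ vanish almost everywhere, as the derivative of a Lipschitz function does on any of its level sets. This proves the claim. Since $g(y)=0$, it follows that
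\[
\int_0^yw(x,y)\bigl(l(x)-r(x)+2\rho(x,y)\bigr)\,dx=g(0)-g(y)\le k .
\]

Now integrate over $y$ and exchange the order of integration. For fixed $x$,
\[
\int_x^nw(x,y)\,dy=r(x)\qquad\text{and}\qquad\int_x^n2w(x,y)\rho(x,y)\,dy=r(x)^2,
\]
the latter because $\rho(x,\cdot)$ has derivative $-w(x,\cdot)$ and decreases from $r(x)$ to $0$. Therefore
\[
kn\ge\int_0^n\bigl((l-r)r+r^2\bigr)=\int_0^nl\,r .\qedhere
\]
\end{proof}

We can now bound the number of crossings.

\begin{theorem}\label{th:lower}
Every weighting $w$ satisfies
\[
\crg(w)\ge\frac29\cdot\frac{e(w)^3}{n^2}.
\]
\end{theorem}

\begin{proof}
For $k\ge0$, let $M(k)$ be the supremum of $k\,e(w)-\crg(w)$ over all weightings $w$.

We first show that the supremum is attained. The weightings form a bounded, closed, convex subset of $L^2(T)$, so a maximizing sequence has a subsequence $w_j$ that converges weakly to a weighting $w$. Then $e(w_j)\to e(w)$. For each chord, $F(x,y)$ is the integral of the weighting over a fixed set. So the corresponding functions $F_j$ converge to $F$ pointwise and, being uniformly bounded, in $L^2(T)$. Hence $\int_Tw_jF_j\to\int_TwF$, and by (\ref{eq:cr}) the weighting $w$ attains $M(k)$.

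Next we show that a maximizer $w$ is $k$-saturated. Let $u$ be the indicator function of $\{F<k\}$. For $0\le\varepsilon\le1$, the function $w+\varepsilon(u-w)$ is a weighting. Since crossing is a symmetric relation, the value of $k\,e-\crg$ on this weighting is
\[
M(k)+\varepsilon\int_T(u-w)(k-F)+O(\varepsilon^2).
\]
The integral is therefore at most $0$. Its integrand equals $|u-w|\,|k-F|$, so $w=u$ almost everywhere on $\{F\ne k\}$, as required.

Thus Lemmas \ref{lem:paths} and \ref{lem:saturated} both apply to a maximizer $w$. Together with the Cauchy--Schwarz inequality, they give
\[
\frac{4e(w)^2}{n}\le\int_0^n(l+r)^2\le2kn+2kn+2kn ,
\]
that is,
\begin{equation}\label{eq:satedges}
e(w)\le\sqrt{3k/2}\;n .
\end{equation}

If $0\le k'<k$, then using this same $w$ as a competitor for $M(k')$ shows that
\[
M(k)-M(k')\le(k-k')\,e(w)\le(k-k')\sqrt{3k/2}\;n .
\]
We have $M(0)=0$. Adding these inequalities over finer and finer partitions of $[0,k]$, we obtain
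\[
M(k)\le n\int_0^k\sqrt{3t/2}\;dt=\sqrt{2/3}\;k^{3/2}n .
\]
Finally, let $w$ be any weighting, write $e(w)=bn$, and take $k=2b^2/3$. Then
\[
\crg(w)\ge k\,e(w)-M(k)\ge\frac23b^3n-\frac49b^3n=\frac29b^3n .\qedhere
\]
\end{proof}

\section{The Local Bound}\label{sec:local}

A $k$-plane weighting need not be saturated, so (\ref{eq:satedges}) does not apply to it. Lemma \ref{lem:paths} alone gives $e(w)\le\sqrt{2k}\,n$, which matches the constant in \cite{Pfi25}. If that bound were nearly attained, then $l$ and $r$ would be nearly constant. We show that this forces too many crossings between chords with nearby ends.

\begin{theorem}\label{th:localbound}
If $w$ is $k$-plane, then $e(w)\le\frac{15}{11}\sqrt k\,n$.
\end{theorem}

\begin{proof}
Write $e(w)=bn$, so that $b\le n/2$, and suppose by contradiction that $k<\frac{121}{225}b^2$. Regard $l$ and $r$ as random variables on $[0,n]$ with the uniform distribution. Both have mean $b$. By Lemma \ref{lem:paths}, both have variance at most
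\[
2k-b^2<\frac{17}{225}b^2<\sigma^2,\qquad\text{where }\sigma=\frac{5}{18}b .
\]

Fix $\delta$ with $0\le\delta\le b-\sigma$, and define
\[
X(x)=\max\{r(x)-\delta,0\},\qquad Y(x)=\max\{l(x+\delta)-\delta,0\},
\]
where $x+\delta$ is read modulo $n$. Each of $X$ and $Y$ has mean at least $b-\delta$. Each has variance at most $\sigma^2$, because a 1-Lipschitz map does not increase the variance. By the Cauchy--Schwarz inequality, their covariance is at least $-\sigma^2$, so
\[
\frac1n\int_0^nXY\ge(b-\delta)^2-\sigma^2 .
\]

Because $w\le1$, for $x\le n-\delta$ we have $\rho(x,x+\delta)\ge X(x)$ and $\lambda(x,x+\delta)\ge Y(x)$. For $x>n-\delta$ we have $r(x)\le n-x<\delta$, and so $X(x)=0$. It follows from (\ref{eq:cr}) that
\[
\frac{\crg(w)}{n}\ge\int_0^{b-\sigma}\bigl((b-\delta)^2-\sigma^2\bigr)\,d\delta=\frac{b^3}{3}-\sigma^2b+\frac23\sigma^3=\frac{1183}{4374}b^3>0.27\,b^3 .
\]
On the other hand, $2\crg(w)=\int_TwF\le kbn$. Hence $k>0.54\,b^2>\frac{121}{225}b^2$, a contradiction.
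\end{proof}

\section{The Construction}\label{sec:construction}

The construction consists of two facing chains of vertices. The edges between the chains form the band used by Angelini et al.~\cite{ADFS20} for 2-layer drawings. We add a band of the same width along each chain.

\begin{theorem}\label{th:construction}
Let $d\ge1$ be an integer and let $n\ge2d+2$ be even. There is a convex graph with $n$ vertices and $(2d+\frac12)n-2d(d+1)$ edges that has local crossing number at most $3d^2-2d$ and fewer than $2d^3n$ crossings.
\end{theorem}

\begin{proof}
Let $h=n/2$, and label the corners of the polygon
\[
x_1,x_2,\ldots,x_h,y_h,y_{h-1},\ldots,y_1
\]
in this order. The edges are $x_ix_j$ and $y_iy_j$ for $1\le j-i\le d$, and $x_iy_j$ for $|j-i|\le d$. Each chain spans $dh-d(d+1)/2$ edges, and $(2d+1)h-d(d+1)$ edges join the chains. This gives the stated total.

First consider an edge $x_ix_{i+s}$, where $1\le s\le d$. Every edge crossing it has an endpoint $x_{i+a}$ with $1\le a\le s-1$. This vertex has at most $d-a$ neighbors on its chain before $x_i$, at most $d-(s-a)$ after $x_{i+s}$, and at most $2d+1$ on the other chain. Thus the edge is crossed at most
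\[
(s-1)(4d+1-s)\le(d-1)(3d+1)<3d^2-2d
\]
times. The same holds for $y_iy_{i+s}$.

Now consider an edge $x_iy_j$, and let $t=j-i$. It is crossed by the edges of the first chain that pass over $x_i$, and by those of the second chain that pass over $y_j$. There are at most $\binom d2$ of each kind. The remaining edges that cross it have the form $x_{i-a}y_{j+c}$ or $x_{i+a}y_{j-c}$ with $a,c\ge1$. The first form requires $a+c\le d-t$, and the second requires $a+c\le d+t$. Thus the edge is crossed at most
\[
2\binom d2+\binom{d-t}2+\binom{d+t}2=2d^2-2d+t^2\le3d^2-2d
\]
times.

There are at most $n$ edges for each value of $s$, and at most $n/2$ for each value of $t$. Therefore twice the number of crossings is at most
\[
n\sum_{s=1}^d(s-1)(4d+1-s)+\frac n2\sum_{t=-d}^d(2d^2-2d+t^2)=(4d^3-2d^2-d)\,n<4d^3n .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:local}}\label{sec:proofs}

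The following lemma turns a convex graph into a weighting.

\begin{lemma}\label{lem:transfer}
Let $G$ be a convex graph with $n$ vertices, $e$ edges, and local crossing number at most $k$, and let $\Delta$ be a positive integer. There is a $(k+2\Delta)$-plane weighting $w$ on an interval $[0,n']$ such that
\[
n'\le n+\frac{2e}{\Delta},\qquad e(w)=e,\qquad\crg(w)\le\crg(G)+\frac{\Delta e}{2}.
\]
\end{lemma}

\begin{proof}
Let $v$ be a vertex of degree $D>\Delta$. List its neighbors counterclockwise, starting from $v$, and divide the list into $\lceil D/\Delta\rceil$ consecutive blocks of size at most $\Delta$. Replace $v$ by $\lceil D/\Delta\rceil$ consecutive corners. Join the counterclockwise last of them to the first block, the one before it to the second block, and so on. No two of these edges cross, and every other pair of edges crosses exactly when it did before. After doing this to each vertex of large degree in turn, we have a convex graph with the same crossings, maximum degree at most $\Delta$, and $n'\le n+2e/\Delta$ vertices. Call them $v_1,\ldots,v_{n'}$ in cyclic order.

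To each edge $v_iv_j$ with $i<j$, assign the unit square $(i-1,i)\times(j-1,j)$ in $T$. Let $w$ be the indicator function of the union of these squares, so that $e(w)=e$. If two edges have no common endpoint, then chords from their squares cross exactly when the edges do. Hence a chord in the square of $v_iv_j$ is crossed by weight at most $k+\deg v_i+\deg v_j\le k+2\Delta$.

Two crossing edges contribute $1$ to $\crg(w)$. Two distinct edges with a common endpoint contribute $1/2$, and each edge contributes $1/4$ by itself. Therefore
\[
\crg(w)=\crg(G)+\frac12\sum_i\binom{\deg v_i}{2}+\frac e4\le\crg(G)+\frac14\sum_i(\deg v_i)^2\le\crg(G)+\frac{\Delta e}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $b=e/n$. The lower bound is trivial if $b<1$, so assume that $b\ge1$. Let $\Delta=\lceil b^{3/2}\rceil\le2b^{3/2}$. We use Lemma \ref{lem:transfer}, Theorem \ref{th:lower}, and the inequality $(1+z)^{-2}\ge1-2z$ for $z\ge0$ to get
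\[
\crg(G)\ge\frac29\cdot\frac{e^3}{n^2(1+2b/\Delta)^2}-\frac{\Delta e}{2}\ge\left(\frac29-\frac{8b}{9\Delta}-\frac{\Delta}{2b^2}\right)\frac{e^3}{n^2}\ge\left(\frac29-\frac{2}{\sqrt b}\right)\frac{e^3}{n^2}.
\]
If $n\ge4d(d+1)$ is even, then the graph of Theorem \ref{th:construction} has $e\ge2dn$ edges. Its number of crossings is less than $2d^3n\le e^3/(4n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
For the lower bound, let $k\ge3$ and $d=\lfloor\sqrt{k/3}\rfloor$. Then $3d^2-2d\le k$ and $2d+\frac12>\frac{2}{\sqrt3}\sqrt k-\frac32$. If $n\ge2d+2$, we use the graph of Theorem \ref{th:construction}, with an isolated vertex added when $n$ is odd. For smaller $n$, the term $O(k)$ absorbs the whole bound.

For the upper bound, let $G$ be a convex graph with $n$ vertices, $e$ edges, and local crossing number at most $k$. Let $\Delta=\lceil k^{3/4}\rceil$. By Lemma \ref{lem:transfer} and Theorem \ref{th:localbound},
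\[
e\le\frac{15}{11}\sqrt{k+2\Delta}\left(n+\frac{2e}{\Delta}\right)=\left(\frac{15}{11}+O(k^{-1/4})\right)\sqrt k\,n+O(k^{-1/4})\,e .
\]
For large $k$, solving for $e$ completes the proof.
\end{proof}

\section{Final Remarks}\label{sec:remarks}

The construction of Theorem \ref{th:construction} shows where the proof of Theorem \ref{th:lower} may be wasteful. To leading order in $d$, and away from the ends of the chains, $k=3d^2$ and the left and right degrees of each vertex are $d$ and $3d$ in some order. Their product is $k$, so the two sides of the inequality in Lemma \ref{lem:saturated} agree asymptotically. The sum of their squares is $10d^2$, whereas Lemma \ref{lem:paths} allows $12d^2$. The difference comes from the second integral in (\ref{eq:F}), which we discarded. It counts the edges that pass over the far end of each half of a separating path. These ends need not be evenly spread along the polygon, and we do not know how to bound their contribution in general.

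We conjecture that the construction is asymptotically optimal for both problems, that is, $\gamma=1/4$ and $m_k(n)\le(2/\sqrt3+o(1))\sqrt k\,n$. The second statement implies the first, by the deletion inequality in the introduction. An intermediate question is whether (\ref{eq:satedges}) holds for all $k$-plane weightings. A positive answer would replace $15/11$ in Theorem \ref{th:local} by $\sqrt{3/2}<1.23$.

\end{document}
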